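\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{property}[thm]{Property}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\val}{\mathrm{val}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}

\begin{document}

\title{Copying Substitution Has No Polynomial Simulation:\\
A Limit on Equivalence Checking at Order Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Order-two pushdown systems, order-two recursion schemes and macro tree
transducers all compute with tree contexts, which they combine by
substitution. Their equivalence problems are long-standing open
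questions. The leading technique for neighbouring models, the Hilbert
method, encodes data as tuples over a commutative ring so that every
operation becomes a polynomial map. Boiret, Pi\'orkowski and Schmude
encoded contexts with boundedly many holes in this way, and left general
contexts open.

We show that general contexts have no such encoding, in any dimension
and over any commutative ring, even with a single variable. Any
polynomial interpretation that respects equality of trees takes only
$2^{d^{O(1)}}$ values on a certain family of $2^{2^d}$ trees. Over a
field, allowing division in the encoding does not help.

The result applies to ordered trees, to unordered forests, to words, and
to one fixed macro tree transducer. It rules out a method; it does not
determine whether equivalence at order two is decidable.
\end{abstract}

\section{Introduction}

\subsection{Higher-Order Pushdown Systems and Tree Contexts}

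A pushdown system has a finite control and a stack of symbols. An
order-two pushdown system has a stack of such stacks, and may copy the
topmost one. Deterministic systems of order $n$ generate the same trees
as safe recursion schemes of order $n$~\cite{KNU02}. At order one, the
parameters of a scheme are trees. At order two they may also be
\emph{contexts}, that is, trees with variables at some leaves. Applying
a context substitutes its argument for every occurrence of a variable,
and so may copy the argument any number of times. Macro tree
transducers~\cite{EV85} perform the same operations under the control of
an input tree.

Much can be decided about a single system of this kind. The generated
tree has a decidable monadic second-order theory at every
order~\cite{KNU02,O06}. Hague and Ong~\cite{HO08} showed that the
configurations from which a regular set can be reached form an
effectively regular set. In their algorithm a finite automaton stands
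for an infinite set of configurations, and a saturation procedure
refines it until a fixed point is reached.

\subsection{Equivalence and the Hilbert Method}

Much less is known about comparing two systems. Equivalence is decidable
at order one~\cite{S01}, and was recently shown to be undecidable at
order four~\cite{XS26}. As far as we know it remains open at order two,
and for macro tree transducers.

For several neighbouring models, equivalence is decided by a saturation
procedure in which algebraic sets take the place of finite automata.
This is the \emph{Hilbert method}~\cite{B19}. One first finds a
\emph{simulation}: an injective encoding of the data as tuples over a
ring, under which each operation becomes a polynomial map. The two
machines then become a single polynomial automaton, and Hilbert's basis
theorem guarantees that the search for an invariant terminates. Words
under concatenation have a simulation by $2\times2$ matrices. This idea
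underlies the proof of Ehrenfeucht's conjecture~\cite{AL85} and the
decidability of equivalence for tree-to-string
transducers~\cite{SMK18}.

A simulation of contexts under substitution, over a computable field,
would therefore decide the equivalence of macro tree transducers.
Boiret, Pi\'orkowski and Schmude~\cite{BPS18} gave simulations for
contexts with a bounded number of variable occurrences. They described
the use of the method for general contexts as an open problem.

\subsection{Our Contribution}

We prove that general contexts have no simulation. One variable is
enough for this, provided it may occur any number of times. The ring may
be any commutative ring, with no restriction on its characteristic or
its zero divisors.

We in fact exclude a wider class of encodings. The tuple computed for an
expression may depend on how the expression is written, as long as some
polynomial output depends only on the tree denoted. We show that such an
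output must identify two different trees.

The proof compares two ways of building the same tree. Take a complete
binary tree and replace some of its leaves by a tree $t$. If we build
the result node by node, the joint contribution of any $j$ of these
leaves is a polynomial in the code of $t$ that vanishes to order $j$ at
a fixed point. If we build it by one substitution, that contribution has
bounded degree. For large $j$ it must then be zero. So the output is
determined by trees with only a few replaced leaves. These trees have
very shallow expressions, which leaves too few possible outputs.

This falls short of the question that motivates it. We give neither an
algorithm for equivalence at order two nor a proof that none exists.
Section~\ref{conclusion} says which uses of algebra remain possible.

\subsection{Related Work}

Three lines of work are close to ours.

\subsubsection{Equivalence of Schemes and Transducers}

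S\'enizergues' theorem on deterministic pushdown automata~\cite{S01}
settles order one. Xiao and Sun~\cite{XS26} prove undecidability for
safe schemes of order four, by implementing polynomials with
substitution at higher types. For macro tree transducers, equivalence is
decidable in the case of linear size increase~\cite{EM05}. Polynomial
automata, the target of the Hilbert method, were studied by Benedikt,
Duff, Sharad and Worrell~\cite{BDSW17}, and an extension with division
by Boja\'nczyk and Schmude~\cite{BS20}.

\subsubsection{Polynomials with Substitution}

The closest work is~\cite{BPS18}. Besides the positive result above, it
encodes general contexts in the algebra of polynomials \emph{with a
substitution operation}, and proves that register automata over this
larger algebra have an undecidable equivalence problem.
Schmude~\cite{Sch21} sharpens this result and gives decidable fragments.
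These theorems show that one natural encoding leads to an undecidable
problem. They do not exclude a different encoding that needs no
substitution operation, because contexts occupy only a small part of the
larger algebra. Our theorem excludes every such encoding.

\subsubsection{Sources of the Argument}

The ingredients are classical. We use Krull's intersection theorem,
M\"obius inversion, and the rebalancing of long products familiar from
parallel evaluation~\cite{Br74}. The final count follows the pigeonhole
solution of the Prouhet--Tarry--Escott problem~\cite[Ch.~XXI]{HW}. A
result of a similar flavour is the theorem of Formanek and
Procesi~\cite{FP92} that the automorphism group of a free group of rank
at least three is not linear; we do not use it.

\subsection{Document Structure}

Section~\ref{prelim} defines expressions and their polynomial
interpretations. Section~\ref{collapse} states the main theorem,
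illustrates it on an example, and proves it in three stages. It ends
with the variant that allows division. Section~\ref{applications}
derives the consequences for simulations, transducers and recursion
schemes, and Section~\ref{conclusion} concludes. The proof of the
variant is in the appendix.

\section{Preliminaries}
\label{prelim}

\subsection{Trees and Expressions}

\begin{defi}
A \emph{tree} is a finite term over a binary symbol $f$, a constant $c$
and one variable $x$. It is \emph{ground} if $x$ does not occur in it.
We write $\hgt(t)$ for the height of $t$, and $t[t']$ for the result of
replacing every occurrence of $x$ in $t$ by $t'$.

\emph{Expressions} are given by the grammar
\[ e \;::=\; x \mid c \mid f(e,e) \mid e\circ e . \]
The \emph{value} of an expression is the tree defined by $\val(x)=x$,
$\val(c)=c$ and
\[ \val(f(e,e'))=f(\val(e),\val(e')), \qquad
   \val(e\circ e')=\val(e)[\val(e')] . \]
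The \emph{depth} of an expression is the height of its syntax tree.
\end{defi}

We regard a tree as an expression in which $\circ$ does not occur.
Substitution is associative, so the value of $e_1\circ\dots\circ e_j$
does not depend on its bracketing.

For $d\ge0$ let $L_d=\{0,1\}^d$ be the set of leaves of the complete
binary tree of height $d$. Given $\lambda\subseteq L_d$ and trees $t,t'$,
we write $B^d_\lambda(t,t')$ for that tree with $f$ at every inner node,
$t$ in place of each leaf in $\lambda$, and $t'$ in place of each other
leaf. If $t\ne t'$, the $2^{2^d}$ trees so obtained are pairwise
distinct.

\subsection{Polynomial Interpretations}

All rings are commutative and have a unit.

\begin{defi}
A \emph{polynomial interpretation} over a ring $R$ consists of vectors
$\mathbf{x},\mathbf{c}\in R^N$, polynomial maps $F,S:R^{2N}\to R^N$ and a
polynomial map $O:R^N\to R^{N'}$, for some $N$ and $N'$. It assigns to
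expressions the vectors $\sem{x}=\mathbf{x}$, $\sem{c}=\mathbf{c}$ and
\[ \sem{f(e,e')}=F(\sem e,\sem{e'}), \qquad
   \sem{e\circ e'}=S(\sem e,\sem{e'}) . \]
The \emph{output} of $e$ is $\out(e)=O(\sem e)$. The interpretation is
\emph{sound} if $\out(e)=\out(e')$ whenever $\val(e)$ and $\val(e')$ are
the same ground tree.
\end{defi}

A finite control adds no power. A deterministic bottom-up automaton with
polynomial register updates can keep its state as a unit vector in
additional coordinates. Each update is then the sum, over all pairs of
states, of the update for that pair multiplied by the two corresponding
coordinates. The output is treated in the same way.

\subsection{Commutative Algebra}

We use two standard facts about a Noetherian ring $A$.
\begin{enumerate}
\item[(K)] If $\mm$ is an ideal of $A$ and $h\in\bigcap_j\mm^j$, then
$(1+\eta)h=0$ for some $\eta\in\mm$. This is Krull's
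theorem~\cite[Theorem~10.17]{AM69}.
\item[(P)] $A$ has finitely many associated primes. For $h\in A$, every
prime that is minimal over $\Ann(h)$ is one of them. This follows
from~\cite[Theorem~6.5]{M86}, applied to $A$ and its submodule $Ah$.
\end{enumerate}

\begin{lem}
\label{artin}
Every finitely generated ring embeds in an Artinian ring.
\end{lem}
\begin{proof}
Such a ring $R$ is Noetherian, so $0=Q_1\cap\dots\cap Q_k$ with each
$Q_i$ primary for some prime $P_i$. Elements outside $P_i$ are not zero
divisors on $R/Q_i$. Hence $R$ embeds in $\prod_i(R/Q_i)_{P_i}$. Each
factor is Noetherian and has a single prime, so it is Artinian.
\end{proof}

\section{The Collapse of Polynomial Interpretations}
\label{collapse}

\begin{thm}
\label{main}
For every sound polynomial interpretation there are ground trees $u,v$
of different heights and a constant $\kappa$ such that, for all
$d\ge2$,
\[ \bigl|\{\,\out(B^d_\lambda(u,v)) \mid \lambda\subseteq L_d\,\}\bigr|
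   \;\le\; 2^{d^\kappa} . \]
In particular, two different ground trees have the same output.
\end{thm}

We first see the collapse in a case where it is easy to explain. We then
bound the number of leaves that can interact, construct shallow
expressions, and count.

\subsection{Example}

Fix $\sigma\times\sigma$ matrices $M_0,M_1$ over $R$. For a word $\ell$
over $\{0,1\}$, let $M_\ell$ be the corresponding product. Encode a tree
by a pair $(X,Y)$, where $X$ is the sum of $M_\ell$ over the addresses
$\ell$ of the leaves $x$, and $Y$ is the same sum for the leaves $c$.
Both operations are polynomial:
\begin{align*}
 F((X,Y),(X',Y')) &= (M_0X+M_1X',\; M_0Y+M_1Y'),\\
 S((X,Y),(X',Y')) &= (XX',\; Y+XY').
\end{align*}
With $O$ the identity, this interpretation is sound. For ground $u,v$
with second components $Y_u,Y_v$, the second component of
$B^d_\lambda(u,v)$ is
\[ (M_0+M_1)^d\,Y_v+\sum_{\ell\in\lambda}M_\ell\,(Y_u-Y_v) . \]
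When $\sigma=1$, the sets $\{01\}$ and $\{10\}$ already collide. In
general, take $2\sigma$ distinct words of one length and concatenate
them in all possible orders. Let $\lambda$ collect the even orders and
$\lambda'$ the odd ones. These two sets collide by the Amitsur--Levitzki
identity~\cite{AL50}.

Here each leaf contributes independently of the others. An arbitrary
interpretation need not behave so simply. For instance, we may write a
ground tree in prefix notation and encode the resulting word by a
$2\times2$ matrix. This encoding is injective and makes $F$ polynomial,
and all the leaves interact. However, the degree of the natural formula
for $t[t']$ in the code of $t'$ is then the number of occurrences of $x$
in $t$, which is unbounded. We show that a polynomial $S$ allows only
boundedly many leaves to interact.

\subsection{Preliminaries}
\label{setup}

Fix a sound interpretation. Let $\theta=(\theta_1,\dots,\theta_q)$ list
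the coordinates of $\mathbf{x},\mathbf{c}$ and the coefficients of
$F,S,O$. All outputs lie in the subring generated by $\theta$. By
Lemma~\ref{artin} we may therefore assume that $R$ is Artinian. We may
also assume $R\neq0$.

Let $z=(z_1,\dots,z_N)$. Let $A$ be the quotient of $R[z]$ by the ideal
of polynomials that vanish at $\sem t$ for every ground tree $t$. The
ring $A$ is Noetherian, and each ground tree $t$ gives an evaluation
homomorphism $\ev_t:A\to R$. We write $A_{\le\delta}$ for the image in
$A$ of the polynomials of degree at most $\delta$.

The \emph{type} of a ground tree $t$ is the set of pairs $(P,\nn)$ such
that $P$ is an associated prime of $A$, $\nn$ is a maximal ideal of $R$,
and $\ev_t(P)\subseteq\nn$. There are finitely many types. So we can
fix ground trees $u,v$ that have the same type and different heights.
When $R$ is a field, this says that $\sem u$ and $\sem v$ lie on the
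same irreducible components of the Zariski closure of the codes. Let
$\mm$ be the ideal of $A$ generated by the elements $z_i-\sem v_i$.

\begin{lem}
\label{krull}
For every $\delta$ there is an $m$ such that $\ev_u(h)=0$ for all
$h\in A_{\le\delta}\cap\mm^{m+1}$.
\end{lem}
\begin{proof}
The $R$-module $A_{\le\delta}$ is finitely generated, so it has finite
length. Hence the descending chain $A_{\le\delta}\cap\mm^j$ is constant
from some $j=m+1$ onwards. Let $h\in A_{\le\delta}\cap\mm^{m+1}$. Then
$h\in\bigcap_j\mm^j$, and (K) gives $\eta\in\mm$ with $1+\eta\in\Ann(h)$.

Suppose that $\ev_u(h)\ne0$. Its annihilator in $R$ lies in a maximal
ideal $\nn$. It follows that $\Ann(h)$ lies in the prime ideal
$\ev_u^{-1}(\nn)$. Choose a prime $P\subseteq\ev_u^{-1}(\nn)$ that is
minimal over $\Ann(h)$. By (P), the pair $(P,\nn)$ belongs to the type of
$u$, and hence to the type of $v$. But $1+\eta\in P$ and
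$\ev_v(1+\eta)=1\notin\nn$, a contradiction.
\end{proof}

From now on, $\delta$ bounds the degree of the composite map
$O(S(\cdot,\cdot))$, and $m$ is given by Lemma~\ref{krull}. Neither
depends on $d$. We abbreviate $B^d_\lambda(u,v)$ to $t_\lambda$.

\subsection{Bounding the Interaction between Leaves}

\begin{property}
\label{lowdegree}
For every $d$ and every $\lambda\subseteq L_d$,
\[ \out(t_\lambda)=
   \sum_{\substack{\mu\subseteq\lambda\\ |\mu|\le m}}\;
   \sum_{\nu\subseteq\mu}(-1)^{|\mu\setminus\nu|}\,\out(t_\nu) . \]
\end{property}
\begin{proof}
Give each leaf $\ell\in L_d$ its own tuple $w_\ell$ of $N$
indeterminates. Place $\sem v+w_\ell$ at the leaf $\ell$, apply $F$ at
every inner node, and apply $O$ to the result. This defines a polynomial
map $\Psi$ in the $w_\ell$. Write $\Psi=\sum_{\mu\subseteq L_d}\Psi_\mu$,
where $\Psi_\mu$ collects the monomials that involve the tuples $w_\ell$
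for exactly the leaves $\ell\in\mu$.

Let $\psi_\mu(z)$ be obtained from $\Psi_\mu$ by setting every $w_\ell$
to $z-\sem v$. Each monomial of $\Psi_\mu$ has degree at least $|\mu|$,
so the coordinates of $\psi_\mu$, read in $A$, lie in $\mm^{|\mu|}$. Put
\[ p_\lambda=\sum_{\mu\subseteq\lambda}\psi_\mu . \]
This is $\Psi$ with $w_\ell=z-\sem v$ for $\ell\in\lambda$ and $w_\ell=0$
otherwise. Hence $p_\lambda(\sem t)=\out(B^d_\lambda(t,v))$ for every
ground tree $t$.

Since $v$ is ground, $B^d_\lambda(t,v)$ is also the value of the
expression $B^d_\lambda(x,v)\circ t$. Soundness now gives
\[ p_\lambda(\sem t)=O\bigl(S(\sem{B^d_\lambda(x,v)},\sem t)\bigr)
   \qquad\text{for every ground tree } t . \]
The right-hand side is a polynomial map of degree at most $\delta$,
applied to $\sem t$. So the coordinates of $p_\lambda$, read in $A$, lie
in $A_{\le\delta}$. By M\"obius inversion,
\[ \psi_\mu=\sum_{\nu\subseteq\mu}(-1)^{|\mu\setminus\nu|}\,p_\nu , \]
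and so the coordinates of $\psi_\mu$ lie in
$A_{\le\delta}\cap\mm^{|\mu|}$. Lemma~\ref{krull} shows that
$\psi_\mu(\sem u)=0$ whenever $|\mu|>m$. The claim follows by evaluating
the formulas for $p_\lambda$ and $\psi_\mu$ at $\sem u$.
\end{proof}

\subsection{Constructing Shallow Expressions}

Property~\ref{lowdegree} leaves only the trees $t_\nu$ with $|\nu|\le m$.
Their height is about $d$, but substitution lets us describe them in
depth $O(\log d)$. Let $d\ge2$, and put $r=\lceil\log_2d\rceil$ and
$h_0=r+2+\hgt(u)+\hgt(v)$.

\begin{property}
\label{shallow}
Let $j\le d$ and $\nu\subseteq L_j$ with $|\nu|\le i$. Then
$B^j_\nu(u,v)$ is the value of an expression of depth at most
$h_0+i(r+2)$.
\end{property}
\begin{proof}
With a balanced bracketing, a composite of at most $d$ expressions of
depth at most $h$ has depth at most $h+r$. The case $j=0$ is immediate,
so let $j\ge1$. We argue by induction on $i$.

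If $\nu$ is empty, compose $j$ copies of $f(x,x)$ and compose the result
with $v$. The depth is at most $h_0$.

Otherwise, choose a leaf in $\nu$ and follow the path from the root to
it. Each of the $j$ subtrees hanging off this path has the form
$B^{j'}_{\nu'}(u,v)$ with $|\nu'|\le i-1$. By induction these subtrees
are the values of expressions $e_1,\dots,e_j$, listed from the top, of
depth at most $h_0+(i-1)(r+2)$. Let $C_k$ be $f(x,e_k)$ or $f(e_k,x)$,
according as the $k$th step of the path goes left or right. The values
of the $e_k$ are ground, so $(C_1\circ\dots\circ C_j)\circ u$ has the
required value. Forming the $C_k$ adds $1$ to the depth, the balanced
composite adds at most $r$, and the last composition adds $1$.
\end{proof}

\subsection{Counting the Outputs}
\label{counting}

Say that an integer polynomial has \emph{size at most $b$} if its degree
is at most $b$ and the absolute values of its coefficients sum to at
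most $2^b$. Sizes add under multiplication. A signed sum of at most
$2^s$ polynomials of size at most $b$ has size at most $b+s$. For an
integer $b$, the number of polynomials of size at most $b$ in $q$
indeterminates is at most
\begin{equation}
\label{count}
 (2^{b+1}+1)^{(b+1)^q}\;\le\;2^{(b+2)^{q+1}} .
\end{equation}
Call an element of $R$ \emph{$b$-small} if it equals $g(\theta)$ for some
integer polynomial $g$ of size at most $b$.

\begin{lem}
\label{growth}
There is a constant $C$ such that, if $e$ has depth $h$, then every
coordinate of $\out(e)$ is $C^{h+1}$-small.
\end{lem}
\begin{proof}
Choose $D$ and $s$ so that each coordinate of $F$, $S$ and $O$ is a sum
of at most $2^s$ terms, each of them one $\theta_i$ times at most $D$
arguments. On $b$-small arguments with $b\ge1$, these maps return
$(Db+1+s)$-small results. So we may take $C=D+1+s$. The coordinates of
$\mathbf{x}$ and $\mathbf{c}$ are $1$-small, and the claim follows by
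induction on $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $|\nu|\le m$. By Property~\ref{shallow}, the tree $t_\nu$ is the
value of an expression of depth at most $h_0+m(r+2)=O(\log d)$. By
soundness this expression has output $\out(t_\nu)$. Lemma~\ref{growth}
then gives an integer $\kappa_1$, independent of $d$ and $\nu$, such that
the coordinates of $\out(t_\nu)$ are $d^{\kappa_1}$-small.

The sum in Property~\ref{lowdegree} has at most
$(2^d+1)^m\,2^m\le2^{(d+2)m}$ terms. So for \emph{every}
$\lambda\subseteq L_d$, the coordinates of $\out(t_\lambda)$ are
$b$-small, where $b=d^{\kappa_1}+(d+2)m$. By~\eqref{count} there are at
most $2^{N'(b+2)^{q+1}}$ such outputs. This is at most $2^{d^\kappa}$ for
a suitable $\kappa$. For large $d$ it is less than the number $2^{2^d}$
of trees $t_\lambda$.
\end{proof}

\subsection{Encodings with Division}

Over a field we can also allow division, provided that the code depends
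only on the tree.

\begin{thm}
\label{division}
Let $K$ be a field and let $\alpha$ map trees to $K^N$. Let
$F_1,S_1:K^{2N}\to K^N$ be polynomial maps and $F_0,S_0:K^{2N}\to K$
polynomials. Suppose that, for all trees $t,t'$, neither $F_0$ nor $S_0$
vanishes at $(\alpha(t),\alpha(t'))$, and
\[ \alpha(f(t,t'))=\frac{F_1}{F_0}(\alpha(t),\alpha(t')), \qquad
   \alpha(t[t'])=\frac{S_1}{S_0}(\alpha(t),\alpha(t')) . \]
Then the conclusion of Theorem~\ref{main} holds with $\alpha$ in place of
$\out$.
\end{thm}
\begin{proof}
See Appendix~\ref{divisionproof}.
\end{proof}

\section{Applications}
\label{applications}

We now read the theorems in the settings where the Hilbert method is
used.

\subsection{Simulations of Contexts}

Following~\cite{BPS18}, a \emph{simulation} of an algebra in a ring $R$
is an injective map from the algebra to some $R^N$ under which each
operation is computed by a polynomial map.

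\begin{cor}
\label{nosim}
None of the following algebras has a simulation in any commutative ring:
\begin{enumerate}
\item[(1)] ordered trees over $f$, $c$ and $x$, with the operation $f$
and substitution for $x$;
\item[(2)] words over $\{a,b,x\}$, with concatenation and substitution
for $x$;
\item[(3)] unordered forests with one variable $x$, with disjoint union,
addition of a root, and substitution for $x$.
\end{enumerate}
Over a field, the same holds if the operations may be computed by
rational maps whose denominators do not vanish on codes.
\end{cor}
\begin{proof}
In each case we map trees into the algebra. In (1) we use the identity.
In (2) we use prefix notation, writing $a$ for $c$ and $b$ for $f$. In
(3) we forget the order of children. Each map commutes with substitution
and turns $f$ into a composite of operations and constants. A simulation
therefore gives a sound interpretation, with $O$ the identity, or else a
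map $\alpha$ as in Theorem~\ref{division}. So the trees
$B^d_\lambda(u,v)$ have at most $2^{d^\kappa}$ distinct images in the
algebra.

In (1) and (2) they have $2^{2^d}$ images. In (3), let $a_d$ be the
number of images. Since $u$ and $v$ have different heights, $a_0=2$.
Moreover $a_{d+1}=a_d(a_d+1)/2$. Thus $a_1=3$ and
$a_{d+1}/2\ge(a_d/2)^2$, so that $a_d\ge2\,(3/2)^{2^{d-1}}$ for $d\geq1$.
Each case gives a contradiction for large $d$.
\end{proof}

Item (3) is the algebra of general contexts considered in~\cite{BPS18},
where every fragment with a bounded number of variable occurrences is
simulated in $\mathbb{Q}[X]$. The bound in that result therefore cannot
be removed.

\subsection{Macro Tree Transducers}

One might hope to choose the encoding separately for each transducer,
and to let it carry additional information about the input. This too
fails. Let $Y$ be the total deterministic macro tree transducer that
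reads an expression using the rules
\begin{align*}
 p(x)(y)&\to y, & p(f(e,e'))(y)&\to f\bigl(p(e)(y),\,p(e')(y)\bigr),\\
 p(c)(y)&\to c, & p(e\circ e')(y)&\to p(e)\bigl(p(e')(y)\bigr),
\end{align*}
starting with $y=c$. It has one parameter, and $Y(e)=\val(e)[c]$.

\begin{cor}
No deterministic bottom-up automaton $M$ with finitely many states and
polynomial updates and outputs, over any commutative ring, satisfies
\[ M(e)=M(e')\iff Y(e)=Y(e') \qquad\text{for all expressions } e,e' . \]
\end{cor}
\begin{proof}
As noted in Section~\ref{prelim}, $M$ is a polynomial interpretation. The
implication from right to left makes it sound. Theorem~\ref{main} gives
distinct ground trees $t,t'$ with $M(t)=M(t')$, whereas
$Y(t)=t\neq t'=Y(t')$.
\end{proof}

\subsection{Order-Two Recursion Schemes}

Consider four nonterminals, with parameters $\varphi,\psi$ of type
$o\to o$ and $y$ of type $o$:
\begin{align*}
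 \mathsf{X}\,y&\to y, &
 \mathsf{F}\,\varphi\,\psi\,y&\to f\,(\varphi\,y)\,(\psi\,y),\\
 \mathsf{C}\,y&\to c, &
 \mathsf{S}\,\varphi\,\psi\,y&\to \varphi\,(\psi\,y).
\end{align*}
These rules are safe and have order at most two. An expression $e$ can
be read as a closed term of type $o\to o$ over these nonterminals. With
the start rule $\mathsf{Z}\to e\,c$ we obtain a scheme $G_e$ that
generates $\val(e)[c]$.

\begin{cor}
Interpret the type $o\to o$ by $R^N$, the nonterminals $\mathsf{X}$ and
$\mathsf{C}$ by vectors, and $\mathsf{F}$ and $\mathsf{S}$ by polynomial
maps. If a polynomial observation of the vector assigned to $e$ agrees
on all equivalent schemes $G_e$, then it also agrees on two inequivalent
ones.
\end{cor}
\begin{proof}
The hypothesis gives a sound interpretation, and Theorem~\ref{main}
applies.
\end{proof}

\section{Conclusion}
\label{conclusion}

Once a variable may be copied without bound, substitution cannot be
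represented faithfully by polynomial maps in a fixed dimension. The
first step of the Hilbert method is thus unavailable for the contexts
manipulated by macro tree transducers and order-two schemes. This
answers the question about general contexts from~\cite{BPS18} in the
negative, for the notion of simulation used there.

The decidability of equivalence remains open, and several algebraic
routes are untouched by our theorems. A reduction to polynomial automata
might preserve only the answer to the equivalence question, without
encoding the outputs. The dimension might be allowed to grow with the
input. Finally, our proof feeds complete binary trees to the transducer.
We do not know whether each macro tree transducer that reads
\emph{words} has a faithful polynomial encoding of its own outputs. An
effective construction of such encodings, applied to two transducers run
together, would decide equivalence in that case.

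\appendix

\section{Proof of Theorem~\ref{division}}
\label{divisionproof}

Rational functions of bounded degree do not form a finite-dimensional
space, so Property~\ref{lowdegree} is no longer available. We compare
truncated Taylor expansions instead.

Define $A$, $u$, $v$, $\mm$ and $t_\lambda$ as in Section~\ref{setup},
with $R=K$ and with $\alpha(t)$ in place of $\sem t$. Let $\delta$ bound
the degrees of $S_0$ and $S_1$, and let $m$ be given by
Lemma~\ref{krull} for $2\delta$. Let $\mathfrak a$ be the ideal of $K[z]$
generated by the elements $z_i-\alpha(v)_i$, and put
$J=K[z]/\mathfrak a^{m+1}$.

Let $\mathcal O$ be the ring of fractions $g/h$, with $g,h\in K[z]$, such
that $h(\alpha(t))\ne0$ for every ground tree $t$. Each such $h$ is a
unit in $J$, so there is a natural homomorphism $\mathcal O\to J$.

For $\lambda\subseteq L_d$, place $z$ at the leaves in $\lambda$ and
$\alpha(v)$ at the other leaves, and apply $F_1/F_0$ at every inner node.
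At $z=\alpha(t)$, each node takes the value $\alpha$ of its subtree in
$B^d_\lambda(t,v)$. So every denominator encountered is a unit of
$\mathcal O$, and the result is a tuple $p_\lambda\in\mathcal O^N$.
Writing $a_\lambda=\alpha(B^d_\lambda(x,v))$, we have
\begin{equation}
\label{twoways}
 p_\lambda(\alpha(t))=\alpha(B^d_\lambda(t,v))
  =\frac{S_1}{S_0}(a_\lambda,\alpha(t))
 \qquad\text{for every ground tree } t .
\end{equation}
The theorem follows from the next two lemmas.

\begin{lem}
If $p_\lambda$ and $p_{\lambda'}$ have the same image in $J^N$, then
$\alpha(t_\lambda)=\alpha(t_{\lambda'})$.
\end{lem}
\begin{proof}
Fix a coordinate $i$. The $i$th coordinate of $p_\lambda-p_{\lambda'}$ is
a fraction $g/h$ in $\mathcal O$ with $g\in\mathfrak a^{m+1}$. Let
\[ H=S_{1,i}(a_\lambda,z)\,S_0(a_{\lambda'},z)
    -S_{1,i}(a_{\lambda'},z)\,S_0(a_\lambda,z) . \]
By~\eqref{twoways}, the equation
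$hH=S_0(a_\lambda,z)\,S_0(a_{\lambda'},z)\,g$ holds in $A$. Since $h$ is
a unit modulo $\mm^{m+1}$, we get $H\in A_{\le2\delta}\cap\mm^{m+1}$.
Lemma~\ref{krull} gives $H(\alpha(u))=0$. By~\eqref{twoways} again,
$\alpha(t_\lambda)$ and $\alpha(t_{\lambda'})$ agree in coordinate $i$.
\end{proof}

\begin{lem}
The tuples $p_\lambda$, for $\lambda\subseteq L_d$, have at most
$2^{d^{O(1)}}$ images in $J^N$.
\end{lem}
\begin{proof}
All constants below are independent of $d$ and $\lambda$. Let
$V_j=B^j_\emptyset(u,v)$. In $J^N$, the value at a node of height $j$ is
$\alpha(V_j)+w$, where $w$ is a tuple of polynomials in $z-\alpha(v)$
without constant term. For $j\geq1$ we have $w=\Phi_j(w',w'')$, where
$w'$ and $w''$ belong to the two children. Here $\Phi_j$ is the Taylor
polynomial of order $m$ of $F_1/F_0-\alpha(V_j)$ at the point
$(\alpha(V_{j-1}),\alpha(V_{j-1}))$. Let $\Gamma$ be the list of all
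coefficients of $\Phi_1,\dots,\Phi_d$. It has length $O(d)$ and does not
depend on $\lambda$.

We claim that, for some integer constant $C$, each coefficient of a
monomial of degree $i$ in $w$ at height $j$ is an integer polynomial in
$\Gamma$ of size at most $Cij$. At height $0$ the coefficients are $0$ or
$1$. At height $j\geq1$, such a coefficient is a sum of boundedly many
terms. Each term is one element of $\Gamma$ times a product of
coefficients from height $j-1$, whose monomials have degrees summing to
$i$. The size is therefore at most $Ci(j-1)+O(1)$. Since $i\ge1$, the
claim follows for $C$ large enough.

Now let $\theta$ list the coordinates of $\alpha(x),\alpha(c)$ and the
coefficients of $F_0,F_1,S_0,S_1$. Consider fractions
$g(\theta)/h(\theta)$, where $g,h$ are integer polynomials and
$h(\theta)\ne0$. Applying a fixed rational map to such fractions, at a
point where its denominator does not vanish, multiplies the sizes of
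numerators and denominators by at most a constant. By
Property~\ref{shallow}, each $V_j$ is the value of an expression of depth
$O(\log d)$. The Taylor coefficients of $F_1/F_0$ are fixed rational
functions of $\theta$ and the base point, with powers of $F_0$ as
denominators. Hence each element of $\Gamma$ is such a fraction, with
numerator and denominator of size $d^{O(1)}$.

Let $\Pi\in K$ be the product of these denominators, raised to the power
$Cmd$. It is nonzero and does not depend on $\lambda$. At the root, each
coefficient of $w$ multiplied by $\Pi$ is $d^{O(1)}$-small in the sense
of Section~\ref{counting}. The tuple $w$ has boundedly many
coefficients, so~\eqref{count} gives the result.
\end{proof}

\end{document}
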